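\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\UD}{UD}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\opm}{M}

\newcommand{\de}{\delta}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ti}{{\rm t}}
\newcommand{\ulx}{\underline{x}}
\newcommand{\ulg}{\underline{\xi}}
\newcommand{\px}{\kk\langle\ulx\rangle}
\newcommand{\rx}{\kk(\!\langle\ulx\rangle\!)}
\newcommand*{\mat}[1]{\opm_{#1}(\kk)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Distinct eigenvalues of nc rational functions]{Distinct eigenvalues of noncommutative rational functions: a short proof}
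\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v{s}ar and Vol\v{c}i\v{c} proved that a nonconstant noncommutative rational function $r$ over an algebraically closed field of characteristic 0 has, in every large enough size $n$, a matrix value with $n$ distinct nonzero eigenvalues. We give a short proof. The eigenvalues of the generic value of $r$ all have the same multiplicity, and two block diagonal evaluations show that this multiplicity divides two consecutive integers. The threshold for $n$ drops from quadratic to linear: it suffices that $n\ge 2\de+4$ if $r$ has a linear representation of size $\de$, and that $n\ge\lfloor d/2\rfloor+2$ if $r$ is a polynomial of degree $d$. These bounds carry over to Waring problems for matrix algebras.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic 0 and noncommuting variables $\ulx=(x_1,\dots,x_m)$. We write $\px$ for the algebra of noncommutative polynomials and $\rx$ for the free skew field \cite{Ami,Coh}, whose elements are the noncommutative rational functions. In each size $n$, such a function can be evaluated on a Zariski open, possibly empty, subset of $\mat{n}^m$.

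The main theorem of Bre\v{s}ar and Vol\v{c}i\v{c} \cite[Theorem 2.8 and Corollary 2.10]{BV} says that a nonconstant $r\in\rx$ has an $n\times n$ value with $n$ distinct nonzero eigenvalues once $n$ is large. Precisely, if $r$ has a linear representation of size $\de$, they obtain this for $n\ge(p-1)(q-1)$, where $p,q$ are any primes with $2\de<p<q$. Their proof, the only one known to us, has four steps. A bound of Derksen and Makam \cite{DM17}, applied to a linearization of $(x_0r-rx_0)^{-1}$, shows that $r$ has nonscalar values in large sizes. Prime sizes are then settled in the universal division algebra, as had been done for polynomials in \cite[proof of Theorem 4.1]{BS} and \cite[Proposition 1.7]{KB}. Next, blocks of sizes $p$ and $q$ are joined by means of discriminants and resultants over tensor products of domains. Finally, Sylvester's theorem on the numbers $ap+bq$ accounts for all large $n$.

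In this note we prove the theorem directly for every $n\ge2\de+4$ (Theorem \ref{t:main}), a range that contains the one above. The idea is to use direct sums as a test, and not to build the desired value from them. If no value of size $n$ has $n$ distinct eigenvalues, then a single integer $k\ge2$ divides all eigenvalue multiplicities of all values of that size (Lemma \ref{l:mult}). If one of these values has two diagonal blocks with disjoint spectra, then $k$ divides the size of the first block. That size can be taken to be either of two consecutive integers, which is absurd. For polynomials, one $1\times1$ block is enough (Corollary \ref{c:poly}).

Thus primes, Sylvester's theorem, the resultant argument, the noncentrality step and the Derksen--Makam bound are no longer needed. Beyond the basic description of $\rx$ and textbook algebra, the proof of Theorem \ref{t:main} uses only Amitsur's theorem on generic matrices, on which \cite{BV} also relies. Several ingredients are borrowed. Blocks with disjoint spectra come from \cite{BV}, Lemma \ref{l:mult} is the prime size argument cited above with primality omitted, and Lemma \ref{l:pencil} is due to Ivanyos, Qiao and Subrahmanyam \cite{IQS18}. Our contribution is the divisibility argument that connects them.

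The eigenvalue theorem was motivated by Waring problems, which ask how matrices decompose into sums or products of values of a given function; see \cite{BM} for a survey. Section \ref{s:waring} records the explicit bounds that now follow for two results of this kind from \cite{BV}.

\section{Eigenvalue multiplicities of matrix evaluations}

We regard an element $r\in\rx$ as a class of formal rational expressions, each defined at some matrix tuple, where two expressions are identified if they agree wherever both are defined \cite{Ami,KVV}. The set $\dom_n r$ consists of the tuples in $\mat{n}^m$ at which some expression for $r$ is defined. Put
$$\cO_n(r)=\{X\in\dom_n r\colon r(X)\text{ has $n$ distinct nonzero eigenvalues}\}.$$
Having distinct eigenvalues and having nonzero eigenvalues are both Zariski open conditions on $X\in\dom_n r$, given by a discriminant and a determinant. Since nonempty open subsets of $\mat{n}^m$ intersect, $\cO_n(r)$ is nonempty as soon as each condition is met somewhere. If $m=1$ and $r$ is nonconstant, then $\cO_n(r)$ plainly contains a diagonal matrix for every $n$. We therefore assume $m\ge2$.

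A \emph{pencil} of size $\de$ is a matrix $L=A_0+\sum_jA_jx_j$ with $A_j\in\mat{\de}$, and its value at $X$ is $L(X)=A_0\otimes I+\sum_jA_j\otimes X_j$. Every $r\in\rx$ has a \emph{linear representation} $r=c^\ti L^{-1}b$ of some size $\de$, where the pencil $L$ is invertible over $\rx$ and $b,c\in\kk^\de$ \cite[Corollary 1.3]{CR}. If $X\in\mat{n}^m$ and $L(X)$ is invertible, then
\begin{equation}\label{e:eval}
X\in\dom_n r\qquad\text{and}\qquad r(X)=(c^\ti\otimes I)L(X)^{-1}(b\otimes I).
\end{equation}
We recall the reason (cf.\ \cite{Vol}). Take $h\in\kk[t]$ with $h(L(X))=L(X)^{-1}$. The matrix $P=h(L)L$ evaluates to the identity at $X$, and so does every pivot in Gaussian elimination for $P$. This gives expressions for the entries of $L^{-1}=P^{-1}h(L)$ that are defined at $X$.

Let $\Xi_n$ be the $m$-tuple of generic $n\times n$ matrices, whose entries are independent commuting variables $\ulg$. By Amitsur's theorem \cite[Theorem 3.2.6]{Row}, the $\kk$-algebra generated by $\Xi_n$ is a domain, and its ring of central fractions $\UD_n\subseteq\opm_n(\kk(\ulg))$ is a division algebra of degree $n$ over its center $F_n\subseteq\kk(\ulg)$. The characteristic polynomial of a matrix in $\UD_n$ is its reduced characteristic polynomial, and so lies in $F_n[t]$.

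The first lemma and its proof are essentially \cite[Lemma 5.2]{IQS18}. The divisibility of ranks used in it is the regularity lemma of \cite{IQS17}, obtained from $\UD_n$ as in \cite{DM18}.

\begin{lem}\label{l:pencil}
Let $M$ be a pencil of size $s$ that is invertible over $\rx$. For every $n>s$ there is $X\in\mat{n}^m$ such that $M(X)$ is invertible.
\end{lem}

\begin{proof}
Choose expressions for the entries of $M^{-1}$. An expression that is defined somewhere in size $\ell$ is, by direct sums, defined on a nonempty open set in every size divisible by $\ell$. Hence there are tuples of arbitrarily large size at which all the chosen expressions are defined, and at such tuples $M$ is invertible. It remains to pass from size $n+1$ to size $n$ when $n>s$.

Let $M(X)$ be invertible with $X\in\mat{n+1}^m$, and let $X'$ be the tuple of upper left $n\times n$ corners of $X$. Then $M(X')$ is $M(X)$ with $s$ rows and $s$ columns deleted, so
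$$\rk M(\Xi_n)\ge\rk M(X')\ge s(n+1)-2s>(s-1)n.$$
Row and column operations over the division ring $\UD_n$ bring $M(\Xi_n)$ to the form $\diag(I_n,\dots,I_n,0,\dots,0)$, so its rank over $\kk(\ulg)$ is a multiple of $n$. The rank is therefore $sn$, and $\det M(\Xi_n)$ is a nonzero polynomial.
\end{proof}

\begin{lem}\label{l:avoid}
Let $r\in\rx\setminus\kk$ have a linear representation $c^\ti L^{-1}b$ of size $\de$, and let $S\subset\kk$ be finite. For every $n\ge\de+2$ there is $X\in\mat{n}^m$ such that $L(X)$ is invertible and $r(X)$ has no eigenvalue in $S$.
\end{lem}

\begin{proof}
For $\lambda\in S$, the pencil
$$M_\lambda=\begin{pmatrix}L&b\\ c^\ti&\lambda\end{pmatrix}$$
of size $\de+1$ is invertible over $\rx$, because the Schur complement $\lambda-r$ is nonzero. By Lemma \ref{l:pencil}, the polynomial $\det L(X)\prod_{\lambda\in S}\det M_\lambda(X)$ is nonzero at some $X\in\mat{n}^m$. This $X$ will do, since $\det M_\lambda(X)=\det L(X)\det(\lambda I-r(X))$ by \eqref{e:eval}.
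\end{proof}

From now on, multiplicity means algebraic multiplicity.

\begin{lem}\label{l:mult}
Let $r\in\rx$ and $\dom_n r\ne\emptyset$. Suppose that no value of $r$ on $\dom_n r$ has $n$ distinct eigenvalues. Then there is an integer $k\ge2$ that divides the multiplicity of every eigenvalue of $r(X)$, for every $X\in\dom_n r$.
\end{lem}

\begin{proof}
An expression for $r$ that is defined somewhere in $\mat{n}^m$ can be evaluated at $\Xi_n$ within $\UD_n$. The resulting matrix $r(\Xi_n)$ is regular at each $X\in\dom_n r$, with value $r(X)$. Let $\chi\in F_n[t]$ be its characteristic polynomial and $\mu$ its minimal polynomial over $F_n$. As $\UD_n$ has no zero divisors, $\mu$ is irreducible over $F_n$. Every root of $\chi$ is a root of $\mu$, and so
$$\chi=\mu^k$$
for some $k$. By hypothesis, the discriminant of $\chi$ vanishes on $\dom_n r$, and is therefore zero. An irreducible polynomial in characteristic 0 has no repeated roots, so $k\ge2$.

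Now fix $X\in\dom_n r$. The ring $R$ of rational functions regular at $X$ is a localization of $\kk[\ulg]$, hence a unique factorization domain. Since $\mu$ is a monic factor of $\chi\in R[t]$, Gauss's lemma gives $\mu\in R[t]$. Evaluating $\chi=\mu^k$ at $X$ shows that the characteristic polynomial of $r(X)$ is a $k$th power.
\end{proof}

We can now prove the theorem of Bre\v{s}ar and Vol\v{c}i\v{c}, with a linear threshold.

\begin{thm}\label{t:main}
If $r\in\rx\setminus\kk$ has a linear representation of size $\de$ and $n\ge2\de+4$, then the Zariski open set $\cO_n(r)$ is nonempty. That is, $r(X)$ has $n$ distinct nonzero eigenvalues for generic $X\in\mat{n}^m$.
\end{thm}

\begin{proof}
Write $r=c^\ti L^{-1}b$ with $L$ of size $\de$. By Lemma \ref{l:avoid} with $S=\{0\}$, some value of $r$ on $\dom_n r$ is invertible. It remains to find one with $n$ distinct eigenvalues. Suppose there is none, and let $k\ge2$ be given by Lemma \ref{l:mult}.

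Let $a\in\{\de+1,\de+2\}$. By Lemma \ref{l:pencil} there is $Y\in\mat{a}^m$ with $L(Y)$ invertible. Since $n-a\ge\de+2$, Lemma \ref{l:avoid} gives $Z\in\mat{n-a}^m$ such that $L(Z)$ is invertible and $r(Z)$ shares no eigenvalue with $r(Y)$. By \eqref{e:eval}, we have $Y\oplus Z\in\dom_n r$ and
$$r(Y\oplus Z)=r(Y)\oplus r(Z).$$
Each eigenvalue of $r(Y)$ has the same multiplicity in $r(Y)$ as in $r(Y\oplus Z)$. These multiplicities are thus divisible by $k$, and their sum is $a$. Hence $k$ divides both $\de+1$ and $\de+2$, a contradiction.
\end{proof}

\begin{rem}
Primes $p,q$ with $2\de<p<q$ satisfy
$$(p-1)(q-1)\ge2\de(2\de+2)>2\de+4,$$
so Theorem \ref{t:main} contains \cite[Theorem 2.8 and Corollary 2.10]{BV}. Derksen and Makam \cite{DM17} showed that Lemma \ref{l:pencil} holds for all positive $n\ge s-1$. If one quotes this, then Lemma \ref{l:avoid} holds for $n\ge\de$, and the same proof with the positive $a\in\{\de-1,\de\}$ gives Theorem \ref{t:main} for $n\ge2\de$.
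\end{rem}

A polynomial can be evaluated at scalars, and in this case Lemma \ref{l:mult} suffices.

\begin{cor}\label{c:poly}
Let $f\in\px$ and $n\ge2$. If $f$ is not constant on $\mat{n-1}^m$, then $\cO_n(f)$ is nonempty. In particular, this holds if $f$ has degree $d\ge1$ and $n\ge\lfloor d/2\rfloor+2$.
\end{cor}

\begin{proof}
Let $\alpha$ be the constant term of $f$. The element $f(\Xi_{n-1})-\alpha I$ of $\UD_{n-1}$ is nonzero, hence invertible. So there is $Z\in\mat{n-1}^m$ such that $\alpha$ is not an eigenvalue of $f(Z)$. Then $\alpha$ is a simple eigenvalue of $f(0\oplus Z)=\alpha\oplus f(Z)$, and by Lemma \ref{l:mult} some value of $f$ on $\mat{n}^m$ has $n$ distinct eigenvalues. In particular $f(\Xi_n)$ is nonzero, hence invertible, so $f$ also has an invertible value.

For the last assertion, recall that $\mat{n-1}$ satisfies no nonzero polynomial identity of degree less than $2n-2$ \cite[Lemma 1.4.3]{Row}, and apply this to $f-\alpha$.
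\end{proof}

\begin{rem}
The threshold in \cite[Corollary 2.11]{BV} is $(p-1)(q-1)$ for primes $\lceil d/2\rceil<p<q$. It is at least $2\lceil d/2\rceil$, so the only case not covered by Corollary \ref{c:poly} is $d=n=2$ with $f$ constant on $\kk^m$. There $f=\alpha+\sum_{i<j}\alpha_{ij}[x_i,x_j]$ with some $\alpha_{ij}\ne0$. Taking $X_i=\beta E_{12}$, $X_j=E_{21}$ and all other matrices zero gives $f(X)=\diag(\alpha+\beta\alpha_{ij},\alpha-\beta\alpha_{ij})$, so $X\in\cO_2(f)$ for all but finitely many $\beta\in\kk$.
\end{rem}

\begin{rem}
Theorem \ref{t:main} and Corollary \ref{c:poly} hold over algebraically closed fields of any characteristic. Only the proof of Lemma \ref{l:mult} needs a change. All roots of an irreducible polynomial have the same multiplicity, so $\chi=\prod_i(t-\lambda_i)^k$ for some $k$ and distinct $\lambda_i$ in an algebraic closure of $\kk(\ulg)$. The discriminant of $\chi$ is zero, so $k\ge2$. The $\lambda_i$ are integral over $R$, and hence evaluation at $X$ extends to a homomorphism $R[\lambda_1,\lambda_2,\dots]\to\kk$. Again the characteristic polynomial of $r(X)$ is a $k$th power.
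\end{rem}

\section{The linear and multiplicative Waring problems}\label{s:waring}

The two corollaries below are \cite[Theorems 3.2 and 4.6]{BV} with explicit linear thresholds. We include the deductions, which follow that paper, for the reader's convenience. Both use that the set of values of a noncommutative rational function is closed under similarity.

\begin{cor}\label{c:lin}
Let $r\in\rx\setminus\kk$ have a linear representation of size $\de$, and let $n\ge2\de+4$. Then each trace zero matrix in $\mat{n}$ equals $r(Y)-r(Z)$ for some $Y,Z\in\dom_n r$. If $r$ is a polynomial of degree $d$, the same holds for $n\ge\lfloor d/2\rfloor+2$.
\end{cor}

\begin{proof}
Take $X\in\cO_n(r)$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $r(X)$. A trace zero matrix is similar to a matrix with zero diagonal \cite{Fil}. The latter is the difference of an upper and a lower triangular matrix, both with diagonal $\lambda_1,\dots,\lambda_n$, and hence both similar to $r(X)$.
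\end{proof}

\begin{cor}\label{c:mult}
Let $f,g\in\px$ be nonconstant of degree at most $d$, and let $n\ge\lfloor d/2\rfloor+2$. Then each invertible nonscalar $A\in\mat{n}$ equals $f(Y)g(Z)$ for some $Y,Z\in\mat{n}^m$.
\end{cor}

\begin{proof}
The highest nonzero homogeneous component of $f(\Xi_n)$ has positive degree and is invertible in $\UD_n$. Hence $\det f(\Xi_n)$ is a nonconstant polynomial, and it takes all but finitely many values on the nonempty open set $\cO_n(f)$. The same applies to $g$. So there are $Y_0\in\cO_n(f)$ and $Z_0\in\cO_n(g)$ with $\det f(Y_0)\det g(Z_0)=\det A$.

Sourour's theorem \cite[Theorem 1]{Sou} states that an invertible nonscalar matrix factors as $BC$ with arbitrarily prescribed eigenvalues of $B$ and $C$, provided that the product of all of them is its determinant. Prescribe those of $f(Y_0)$ and $g(Z_0)$. Neither list has repetitions, so $B$ is similar to $f(Y_0)$ and $C$ to $g(Z_0)$.
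\end{proof}

The standard polynomial of degree $2n$ vanishes on $\mat{n}$ by the Amitsur--Levitzki theorem \cite[Section 1.4]{Row}. Thus $\lfloor d/2\rfloor+2$ cannot be replaced by $\lfloor d/2\rfloor$ in any of our corollaries. We have not decided the remaining size.

\begin{question}
Do the conclusions of Corollaries \ref{c:poly}, \ref{c:lin} and \ref{c:mult} hold for all polynomials of degree $d$ when $n=\lfloor d/2\rfloor+1$?
\end{question}

\begin{thebibliography}{K-BRZ23}

\bibitem[Ami66]{Ami}
S. A. Amitsur:
{\it Rational identities and applications to algebra and geometry},
J. Algebra 3 (1966) 304--359.

\bibitem[BM26]{BM}
M. Bre\v{s}ar, C. Mart\'inez:
{\it Waring problems across algebra},
arXiv:2603.07033.

\bibitem[B\v{S}23]{BS}
M. Bre\v{s}ar, P. \v{S}emrl:
{\it The Waring problem for matrix algebras},
Israel J. Math. 253 (2023) 381--405.

\bibitem[BV25]{BV}
M. Bre\v{s}ar, J. Vol\v{c}i\v{c}:
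{\it Matrix evaluations of noncommutative rational functions and Waring problems},
Selecta Math. (N.S.) 31 (2025) Article 97. Statement numbers refer to arXiv:2401.11564.

\bibitem[Coh06]{Coh}
P. M. Cohn:
{\it Free ideal rings and localization in general rings},
Cambridge University Press, Cambridge, 2006.

\bibitem[CR99]{CR}
P. M. Cohn, C. Reutenauer:
{\it On the construction of the free field},
Internat. J. Algebra Comput. 9 (1999) 307--323.

\bibitem[DM17]{DM17}
H. Derksen, V. Makam:
{\it Polynomial degree bounds for matrix semi-invariants},
Adv. Math. 310 (2017) 44--63.

\bibitem[DM18]{DM18}
H. Derksen, V. Makam:
{\it On non-commutative rank and tensor rank},
Linear Multilinear Algebra 66 (2018) 1069--1084.

\bibitem[Fil69]{Fil}
P. A. Fillmore:
{\it On similarity and the diagonal of a matrix},
Amer. Math. Monthly 76 (1969) 167--169.

\bibitem[IQS17]{IQS17}
G. Ivanyos, Y. Qiao, K. V. Subrahmanyam:
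{\it Non-commutative Edmonds' problem and matrix semi-invariants},
Comput. Complexity 26 (2017) 717--763.

\bibitem[IQS18]{IQS18}
G. Ivanyos, Y. Qiao, K. V. Subrahmanyam:
{\it Constructive non-commutative rank computation is in deterministic polynomial time},
Comput. Complexity 27 (2018) 561--593.

\bibitem[K-VV12]{KVV}
D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov:
{\it Noncommutative rational functions, their difference-differential calculus and realizations},
Multidimens. Syst. Signal Process. 23 (2012) 49--77.

\bibitem[K-BRZ23]{KB}
A. Kanel-Belov, F. Razavinia, W. Zhang:
{\it Centralizers in free associative algebras and generic matrices},
Mediterr. J. Math. 20 (2023) Article 85.

\bibitem[Row80]{Row}
L. H. Rowen:
{\it Polynomial identities in ring theory},
Academic Press, New York--London, 1980.

\bibitem[Sou86]{Sou}
A. R. Sourour:
{\it A factorization theorem for matrices},
Linear Multilinear Algebra 19 (1986) 141--147.

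\bibitem[Vol17]{Vol}
J. Vol\v{c}i\v{c}:
{\it On domains of noncommutative rational functions},
Linear Algebra Appl. 516 (2017) 69--81.

\end{thebibliography}
\end{document}
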